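\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathscr E}
\newcommand{\D}{\mathbb D}
\newcommand{\Rel}{\mathbb R\mathbf{el}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\tgt}{\mathrm{tgt}}
\newcommand{\hto}{\mathrel{\ooalign{\hfil$\mapstochar\mkern5mu$\hfil\cr$\to$\cr}}}

\title{Double Categories of Relations from Comprehension Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
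Lambert proved that a `double category of relations' with a subobject comprehension scheme is equivalent to the double category of relations on a regular category. This paper gives a short, direct proof. It rests on the Galois connection between spans and proarrows given by cokernels and tabulators, and it obtains pullback-stability of covers from a one-line computation. No use is made of the Frobenius Law, the Modular Law or products of proarrows. The theorem therefore holds for every equipment with a subobject comprehension scheme whose underlying category has finite products.
\end{abstract}

\tableofcontents

\section{Introduction}

`Double categories of relations' were defined by Lambert \cite{Lambert}, on the model of the `bicategories of relations' of Carboni and Walters \cite{CW}. They are the locally posetal cartesian equipments that satisfy the Frobenius Law. Lambert's characterization theorem says that such a double category $\D$ is equivalent to the double category of relations on a regular category whenever it has a \textbf{subobject comprehension scheme}, so that tabulators identify proarrows $A\hto B$ with subobjects of $A\times B$. The purpose of this paper is to prove that theorem directly from the comprehension scheme.

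Three routes to the result are available in the literature. The original one shows that the horizontal bicategory of $\D$ is a cartesian bicategory, imports the Modular Law from \cite{CW}, and uses it to show that the underlying category $\D_0$ is regular. It then builds an oplax/lax adjunction with $\Rel(\D_0)$, following the treatment of spans in \cite{Niefield} and \cite{Aleiferi}, and shows that this is an equivalence. The second route is that of Hoshino and Nasu \cite{HN}, who characterize relations relative to any stable factorization system and recover Lambert's theorem as a special case. They derive discreteness from Beck--Chevalley pullbacks, use it to convert proarrows $A\hto B$ into proarrows $A\times B\hto 1$, and construct a factorization system of ``final arrows'' and ``fibrations.'' Thirdly, Nasu \cite{Nasu} identifies cartesian equipments satisfying the Frobenius axiom with elementary existential fibrations, and recovers the characterization of \cite{HN} from the work of Hughes and Jacobs \cite{HJ}. The last two routes lead to more general theorems. All three use products of proarrows and the self-duality of objects that comes with discreteness.

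For Lambert's theorem this structure is not needed. The result proved here, as Theorem \ref{theorem:Main}, is the following. Lambert's statement is the special case recorded in Corollary \ref{corollary:Lambert}.

\begin{maintheorem}
Let $\D$ be an equipment with tabulators such that $\D_0$ has finite products. If $\D$ has a subobject comprehension scheme, then $\D_0$ is regular and the identity on $\D_0$ extends to an adjoint equivalence $\Rel(\D_0)\simeq\D$.
\end{maintheorem}

The argument follows a single operation, which sends a span $s$ to its cokernel, a proarrow $[s]$. In \S\ref{section:Comprehension} it is shown that two spans have isomorphic cokernels exactly when they have the same image. In \S\ref{section:Regularity} it is shown that cokernels preserve composition. So composing with a fixed span preserves the property of having the same image, and pullback-stability of covers is an instance of this. The same two facts give the equivalence in \S\ref{section:Characterization}, where every coherence condition holds because a cell is determined by its boundary. Beyond the definitions, the only input is the standard description of restrictions and extensions recalled in \S\ref{section:Background}.

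The individual constructions have precedents. The two functors of the equivalence are those of \cite{Niefield} and \cite{Lambert}. Images and pullbacks are built from tabulators as in \cite[\S 9]{Lambert}, and the Beck--Chevalley isomorphism is obtained as in \cite[\S 5.2]{Aleiferi}. That associativity of relational composition forces regularity is a result of Freyd and Scedrov \cite[1.569]{FS}. Deducing stability from a Beck--Chevalley condition is also familiar for fibrations \cite[\S 4.4]{Jacobs}, \cite{HJ}, and the use of proarrows into the terminal object is the ``left-sided'' viewpoint of \cite{HN}. For bicategories, a characterization of relations that assumes neither a tensor product nor an involution was given by Carboni, Kasangian and Street \cite{CKS}. The contribution here is to arrange these ideas into a proof that avoids the cartesian structure on proarrows altogether, and so to remove it from the hypotheses.

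Notation follows \cite{Lambert}, and \cite{GP} is a general reference. Double categories are pseudo. Proarrows compose in diagrammatic order, written $p\otimes q$, with units $y_A$, while ordinary morphisms compose in the usual order. A cell is said to be \textbf{over} $(f,g)$ if its external source is $f$ and its external target is $g$. It is \textbf{globular} if both are identities. Proarrows $A\hto B$ and globular cells form the category $\D(A,B)$. An \textbf{adjoint equivalence} is always a strong one, that is, one in the 2-category of double categories, pseudo-functors and vertical transformations.

\section{Relations, Equipments and Tabulators}
\label{section:Background}

This section fixes the definitions. For morphisms $s$ and $t$ with a common codomain, write $s\leq t$ if $s$ factors through $t$. The \textbf{image} of $s$, when it exists, is the least monic $m$ with $s\leq m$. A \textbf{cover} is a morphism whose image is the whole codomain.

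\begin{definition}[\S A1.3, \cite{Elephant}]
A category is \textbf{regular} if it has finite limits, every morphism has an image, and every pullback of a cover is a cover.
\end{definition}

In a category $\E$ with finite products, a \textbf{span} from $A$ to $B$ is a morphism $s=\langle a,b\rangle\colon X\to A\times B$, and a \textbf{relation} is a monic span. The relations from $A$ to $B$ form the preorder $\Sub(A\times B)$ under $\leq$. Given a second span $t=\langle c,d\rangle\colon Y\to B\times C$ and any pullback $\langle u,v\rangle\colon P\to X\times Y$ of $b$ and $c$, the span
\[
    s\cdot t=\langle au,dv\rangle\colon P\to A\times C
\]
is a \textbf{composite} of $s$ and $t$.

When $\E$ is regular, the double category $\Rel(\E)$ has underlying category $\E$ and the relations as proarrows. It has one cell $R\Rightarrow S$ over $(f,g)$ if $(f\times g)R\leq S$, and none otherwise. Its units are the diagonals $\Delta_A=\langle 1_A,1_A\rangle$, and $R\otimes S$ is the image of $R\cdot S$.

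\begin{definition}[\S 4, \cite{Shulman}]
An \textbf{equipment} is a double category $\D$ for which $\langle\src,\tgt\rangle\colon\D_1\to\D_0\times\D_0$ is a bifibration.
\end{definition}

In an equipment each morphism $f\colon A\to C$ has a companion $f_!\colon A\hto C$ and a conjoint $f^*\colon C\hto A$. The following standard facts \cite[\S 4]{Shulman} say that these are pseudo-functorial and that they compute extensions and restrictions.
\begin{enumerate}
    \item[(E1)] There are globular isomorphisms $(1_A)_!\cong y_A\cong (1_A)^*$ and, for composable morphisms, $(fa)_!\cong a_!\otimes f_!$ and $(fa)^*\cong f^*\otimes a^*$.
    \item[(E2)] Cells $p\Rightarrow q$ over $(f,g)$ correspond bijectively to globular cells $f^*\otimes p\otimes g_!\Rightarrow q$.
    \item[(E3)] Cells $p\Rightarrow f_!\otimes q\otimes g^*$ over $(a,b)$ correspond bijectively to cells $p\Rightarrow q$ over $(fa,gb)$.
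\end{enumerate}

\begin{definition}[\cite{GP}]
A double category $\D$ has \textbf{tabulators} if the functor $y\colon\D_0\to\D_1$ has a right adjoint.
\end{definition}

Thus each proarrow $p\colon A\hto B$ has a universal cell $y_T\Rightarrow p$, over $(l,r)$ say. Cells $y_X\Rightarrow p$ correspond bijectively to morphisms $u\colon X\to T$, and the cell corresponding to $u$ is over $(lu,ru)$. When $\D_0$ has finite products, write $\top p$ for the span $\langle l,r\rangle\colon T\to A\times B$. By the universal property, $\top$ is a functor from $\D(A,B)$ to the slice $\D_0/(A\times B)$.

\section{Comprehension Schemes and Images}
\label{section:Comprehension}

\begin{definition}[Cf.\ \S 8, \cite{Lambert}] \label{define:Scheme}
Let $\D$ be an equipment with tabulators such that $\D_0$ has finite products. It has a \textbf{subobject comprehension scheme} if each $\top p$ is a relation and each functor
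\[
    \top\colon\D(A,B)\longrightarrow\Sub(A\times B)
\]
is an equivalence.
\end{definition}

\begin{remark} \label{remark:Comparison}
The definition in \cite{Lambert} asks for this equivalence and also for ``functional completeness,'' so it implies the one above. That $\top p$ is monic is implicit there in the codomain of $\top$. It is in any case automatic in a locally posetal equipment. Indeed, two morphisms equalized by $\top p$ correspond to cells with the same boundary, and these agree by (E2).
\end{remark}

From here to the end of the proof of Theorem \ref{theorem:Main}, assume that $\D$ is as in Definition \ref{define:Scheme} and has a subobject comprehension scheme. Each $\D(A,B)$ is then a preorder, whose order is also written $\leq$. One has $p\leq q$ if, and only if, $\top p\leq\top q$, and every relation is isomorphic to some $\top q$.

The \textbf{cokernel} of a span $s=\langle a,b\rangle\colon X\to A\times B$ is the proarrow
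\[
    [s]=a^*\otimes b_!\colon A\hto B.
\]
By (E2) and the universal property of tabulators, for any $p\colon A\hto B$,
\begin{equation} \label{equation:Galois}
    [s]\leq p
    \iff \text{there is a cell } y_X\Rightarrow p \text{ over } (a,b)
    \iff s\leq\top p.
\end{equation}
This Galois connection produces images.

\begin{lemma} \label{lemma:Images}
Every span $s$ has an image, namely $\top[s]$. Consequently,
\begin{enumerate}
    \item $[s]\cong[t]$ if, and only if, $s$ and $t$ have the same image;
    \item $\top[R]\cong R$ for each relation $R$, and $[\top p]\cong p$ for each proarrow $p$;
    \item $[\Delta_A]\cong y_A$ and $\top y_A\cong\Delta_A$ for each object $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking $p=[s]$ in \eqref{equation:Galois} gives $s\leq\top[s]$. Suppose that $s\leq R$ for a relation $R$, and choose $q$ with $R\cong\top q$. Then $[s]\leq q$ by \eqref{equation:Galois}, so that $\top[s]\leq\top q\cong R$. Hence $\top[s]$ is the image of $s$.

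Now (1) holds because $\top$ is fully faithful. A relation is its own image, so $\top[R]\cong R$. In particular $\top[\top p]\cong\top p$, whence $[\top p]\cong p$, proving (2). Finally $[\Delta_A]\cong y_A$ by (E1), and so $\top y_A\cong\Delta_A$ by (2).
\end{proof}

\section{Composition and Regularity}
\label{section:Regularity}

The second fact needed about cokernels is that they preserve composition.

\begin{lemma} \label{lemma:Composition}
The category $\D_0$ has pullbacks, and $[s\cdot t]\cong[s]\otimes[t]$ for any composable spans $s$ and $t$.
\end{lemma}

\begin{proof}
Take morphisms $b\colon X\to B$ and $c\colon Y\to B$. For any span $\langle w,z\rangle\colon W\to X\times Y$,
\begin{align*}
    \langle w,z\rangle\leq\top(b_!\otimes c^*)
    &\iff \text{there is a cell } y_W\Rightarrow b_!\otimes c^* \text{ over } (w,z)\\
    &\iff \text{there is a cell } y_W\Rightarrow y_B \text{ over } (bw,cz)\\
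    &\iff \langle bw,cz\rangle\leq\Delta_B\\
    &\iff bw=cz.
\end{align*}
The first step is \eqref{equation:Galois}, the second is (E3), and the third is \eqref{equation:Galois} together with $\top y_B\cong\Delta_B$. Since $\top(b_!\otimes c^*)$ is monic, it is therefore a pullback of $b$ and $c$.

Any pullback $\langle u,v\rangle$ of $b$ and $c$ is isomorphic to this one, so Lemma \ref{lemma:Images}(1) and (2) give
\[
    u^*\otimes v_!\cong[\top(b_!\otimes c^*)]\cong b_!\otimes c^*.
\]
For $s=\langle a,b\rangle$ and $t=\langle c,d\rangle$ it follows by (E1) that
\[
    [s\cdot t]\cong a^*\otimes u^*\otimes v_!\otimes d_!
    \cong a^*\otimes b_!\otimes c^*\otimes d_!\cong[s]\otimes[t]. \qedhere
\]
\end{proof}

\begin{proposition} \label{proposition:Regular}
The category $\D_0$ is regular.
\end{proposition}

\begin{proof}
It has a terminal object $1$ and pullbacks, hence finite limits. Since $A\times 1\cong A$, a morphism $f\colon X\to A$ may be regarded as a span $\overline f\colon X\to A\times 1$. By Lemma \ref{lemma:Images}, then, $f$ has an image, and
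\begin{equation} \label{equation:Covers}
    f \text{ is a cover}\iff[\,\overline f\,]\cong[\,\overline{1_A}\,].
\end{equation}
Now consider a pullback square
$$\xymatrix{
    P \ar[d]_d \ar[r] & B \ar@{->>}[d]^e \\
    A \ar[r]_h & C
}$$
in which $e$ is a cover, and let $s=\langle 1_A,h\rangle$ be the graph of $h$. By the definition of composites of spans, $\overline d$ is a composite $s\cdot\overline e$, and $\overline{1_A}$ is a composite $s\cdot\overline{1_C}$. Lemma \ref{lemma:Composition} and \eqref{equation:Covers} give
\[
    [\,\overline d\,]\cong[s]\otimes[\,\overline e\,]\cong[s]\otimes[\,\overline{1_C}\,]\cong[\,\overline{1_A}\,],
\]
so $d$ is a cover.
\end{proof}

\begin{remark}
This is the point at which \cite[\S 9]{Lambert} invokes the Modular Law. Covers are tested there by the condition $e^*\otimes e_!\cong y$, in which $e$ occurs twice, and the Modular Law carries that condition across the pullback. In \eqref{equation:Covers} the morphism occurs only once, and composing on the left with $[s]$ is enough.
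\end{remark}

\section{The Characterization Theorem}
\label{section:Characterization}

The double category $\Rel(\D_0)$ is now defined, and it remains to assemble the isomorphisms already obtained.

\begin{theorem} \label{theorem:Main}
Let $\D$ be an equipment with tabulators such that $\D_0$ has finite products. If $\D$ has a subobject comprehension scheme, then $\D_0$ is regular and the identity on $\D_0$ extends to an adjoint equivalence of pseudo-functors
\[
    [-]\colon\Rel(\D_0)\rightleftarrows\D\colon\top.
\]
\end{theorem}

\begin{proof}
Regularity is Proposition \ref{proposition:Regular}. In both double categories there is at most one cell with a given boundary. For $\Rel(\D_0)$ this is the definition, and for $\D$ it follows from (E2), since each $\D(A,B)$ is a preorder. The two functors will be the identity on $\D_0$, and the unit and counit will have identity components at objects. So each remaining axiom (functoriality on cells, naturality, coherence and the triangle identities) equates two cells with the same boundary, and holds automatically. Only the existence of the required cells has to be shown.

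\emph{Action on cells.} Take a relation $R\colon A\hto B$, a proarrow $q\colon C\hto D$, and morphisms $f\colon A\to C$ and $g\colon B\to D$. By (E1), $f^*\otimes[R]\otimes g_!\cong[(f\times g)R]$. Hence, by (E2) and \eqref{equation:Galois},
\begin{align*}
    \text{there is a cell } [R]\Rightarrow q \text{ over } (f,g)
    &\iff (f\times g)R\leq\top q\\
    &\iff \text{there is a cell } R\Rightarrow\top q \text{ over } (f,g).
\end{align*}
Putting $q=[S]$ and using $\top[S]\cong S$ shows that a cell $R\Rightarrow S$ yields a cell $[R]\Rightarrow[S]$ over the same morphisms. Putting $R=\top p$ and using $[\top p]\cong p$ shows likewise that a cell $p\Rightarrow q$ yields a cell $\top p\Rightarrow\top q$.

\emph{Comparison cells.} Units are preserved by Lemma \ref{lemma:Images}(3). The relation $R\otimes S$ is the image of $R\cdot S$, so Lemmas \ref{lemma:Images} and \ref{lemma:Composition} give
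\begin{gather*}
    [R\otimes S]\cong[R\cdot S]\cong[R]\otimes[S],\\
    \top(p\otimes q)\cong\top\big([\top p]\otimes[\top q]\big)\cong\top[\top p\cdot\top q]\cong\top p\otimes\top q.
\end{gather*}
Thus $[-]$ and $\top$ are pseudo-functors.

\emph{Unit and counit.} Their components at proarrows are the globular isomorphisms $R\cong\top[R]$ and $[\top p]\cong p$ of Lemma \ref{lemma:Images}(2).
\end{proof}

Lambert's theorem follows at once.

\begin{corollary}[Theorem 10.2, \cite{Lambert}] \label{corollary:Lambert}
Let $\D$ be a `double category of relations' with a subobject comprehension scheme in the sense of \cite{Lambert}. Then $\D_0$ is regular, and the identity on $\D_0$ extends to an adjoint equivalence $\Rel(\D_0)\simeq\D$.
\end{corollary}

\begin{proof}
By definition $\D$ is an equipment with tabulators. It is also cartesian, meaning that the double functors $\D\to\D\times\D$ and $\D\to\mathbf 1$ have right adjoints. On underlying categories these adjoints supply finite products in $\D_0$. By Remark \ref{remark:Comparison}, $\D$ satisfies Definition \ref{define:Scheme}, so Theorem \ref{theorem:Main} applies.
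\end{proof}

\begin{remark}
Conversely, for any regular category $\E$ the equipment $\Rel(\E)$ satisfies the hypotheses of Theorem \ref{theorem:Main}, since each relation is its own tabulator. So these hypotheses already characterize relations on regular categories, and the other axioms of \cite{Lambert} are redundant up to equivalence. That discreteness need not be assumed in a \emph{cartesian} equipment with Beck--Chevalley pullbacks was observed in \cite{HN}.
\end{remark}

\section{Prospectus}

The proof above depends on relations being monic. This gives the uniqueness of factorizations in Lemma \ref{lemma:Composition} and disposes of coherence in Theorem \ref{theorem:Main}. The characterization in \cite{HN} also covers spans and other relations that need not be monic, and it is not reproved here. It would be of interest to determine how much of the cartesian structure on proarrows is needed in that generality.

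\end{document}
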